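# Sub-Diffraction Qubit Readout Without a Crosstalk Floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differences in optical frequency allow solid-state qubits that share a diffraction-limited spot to be measured individually [1–3]. The probe also dephases the other qubits, by an amount that falls only as a power of their detuning. Here we prove that no shaping of the laser removes this floor from direct fluorescence readout, and we construct two protocols that have no floor. The first applies to nitrogen-vacancy (NV) centers in the cycling-transition model of Ref. [1] and uses the host nuclear spin and global controls. It reaches crosstalk $\Gamma$ at any nonzero detuning, in a time nearly logarithmic in $1/\Gamma$. At a detuning of ten linewidths it gives $\Gamma\le1.4\times10^{-9}$, whereas direct readout with the same accuracy and 10% collection has $\Gamma\ge6.4\times10^{-2}$. The second protocol needs no ancilla. It applies to emitters with spin-independent decay and a switchable splitting, and it allows collective decay and optical dipole coupling. These are analytical results for idealized models.

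---

Spins close enough to interact magnetically cannot be separated by a focused beam. Bersin *et al.* [1] separated NV centers by their strain-shifted optical lines instead, and measured a readout crosstalk below $4\times10^{-2}$. Their model required a detuning of 16 GHz for 1% crosstalk. With single-shot readout parameters, it projected a 39% yield of nine-center registers at that tolerance.

Chen *et al.* [2] extended frequency addressing to single-shot readout of six erbium ions. Their expression for the coherence lost under detuned light again scales as the inverse square of the detuning. Xu *et al.* [3] have since controlled interacting ions with resolved optical and microwave lines, and preserved most of the coherence of a nuclear memory while a neighboring ion was read. When both qubit states scatter almost identically, the exponent can be raised from two to four [4,5].

In these approaches the detuning sets a minimum crosstalk. We show that it need only set the duration of the measurement. To our knowledge, no earlier frequency-addressed scheme with global controls has this property.

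We label the target $j=0$ and the spectators $j=1,\dots,N-1$, with optical detunings $\Delta_j$ from the target. A readout multiplies a spectator's coherence by a factor $\Lambda$, and the crosstalk is the lost Ramsey contrast $\Gamma=1-|\Lambda|$. Our upper bounds also hold for $|1-\Lambda|$ once known rotations are undone. All derivations are in Methods.

We begin with the model that Ref. [1] fits to its data. Each center has a cycling transition from $|0\rangle\equiv|m_s=0\rangle$ to an excited state $|e\rangle$, and the levels $|\pm\rangle\equiv|m_s=\pm1\rangle$ are dark. The centers decay independently at rate $\gamma$ and see the same complex Rabi frequency $\Omega(t)$. Suppose a bright target emits $\bar n$ photons on average. Then for every pulse shape and power,

$$
\Gamma\ge1-\exp\left[-\frac{\bar n}{2\left(1+\zeta+\sqrt{\zeta^2+2}\right)^2}\right],\qquad \zeta=\frac{|\Delta|}{\gamma}. \tag{1}
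$$

At large detuning this is $\bar n\gamma^2/8\Delta^2$, which weak continuous driving attains. Photon counting with efficiency $\eta$ and mean assignment error $\epsilon$ requires $(1-\eta)^{\bar n}\le2\epsilon$, so Eq. (1) is a floor at fixed accuracy.

The floor arises because a spectator must scatter while the light is on. It need not, however, remain excited when the light goes off. Consider the pulse

$$
\Omega(t)=\theta e^{-\gamma t/2}f(t),\qquad \int f\,dt=1,\qquad \int f e^{i\Delta_jt}dt=0\quad(j\ge1), \tag{2}
$$

with $f$ supported on $[0,\tau]$. Such an $f$ exists whenever all spectator detunings are nonzero. Spectral nulls of this kind are established in input shaping [6], selective gates [7] and superconducting readout [8].

Let $L=\int|f|\,dt$, let $V$ be the total variation of $f$, and put $X_j=\frac\theta2\min(L,V/|\Delta_j|)$. If $\theta L^2\le1$ and $X_j\le1/10$, the excited populations at the end of the pulse obey

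$$
p_0\ge\tfrac16e^{-\gamma\tau}\theta^2,\qquad p_j\le5e^{-\gamma\tau}X_j^4. \tag{3}
$$

These bounds include saturation and emission during the pulse. The ratio $p_j/p_0$ vanishes as $\theta^2$, even for lines less than a linewidth apart.

We now use this contrast to select one center from the cluster. The qubits are held in the nitrogen nuclear spins, with secular hyperfine coupling $AS_zI_z$, and the electrons start in $|0\rangle$. Electron qubits are first moved to the nuclei by a global swap. We assume ideal, instantaneous microwave pulses that act identically on every ground-state triplet and do not affect $|e\rangle$.

Nuclear storage during optical operations [3,9,10], hiding spectators in dark levels [11], and microwave-assisted optical pumping [2,12] are all known. The new element is a sieve that removes selection errors geometrically while leaving every nucleus exactly decoupled.

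A *cycle into* $|d\rangle$, where $d=\pm$, consists of an optical pulse, a swap $|0\rangle\leftrightarrow|d\rangle$, a dark wait $t_w$, and the same swap again. A center starting in $|0\rangle$ returns there if the pulse leaves it unexcited. If it is excited, it misses the first swap, decays, and ends in $|d\rangle$. A center already in $|d\rangle$ ends there too. One round of the sieve has three steps:

1. **Test.** Apply $K$ cycles into $|+\rangle$ with the pulse of Eq. (2).
2. **Sweep.** For each spectator frequency, apply $K'$ cycles into $|-\rangle$ with a resonant $\pi$-pulse of length $0.1/\gamma$.
3. **Reload.** Swap $|+\rangle\leftrightarrow|0\rangle$.

The target almost always passes the test and is reloaded. A spectator usually fails and is swept into $|-\rangle$, from which no later round releases it. After $k$ rounds, one global nuclear-conditioned gate on $\{|0\rangle,|+\rangle\}$ maps the target's qubit to a bright or dark electron state. Ordinary fluorescence readout follows, with single-center error $\epsilon_0$. The spectators are now dark, so this last step can be as long as the collection efficiency demands.

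For even $k$, the crosstalk and assignment error satisfy

$$
\boxed{\;\Gamma_j\le2z_j,\qquad \epsilon\le\epsilon_0+k\left(e^{-Kp_0}+r\right)+\sum_{j\ge1}z_j,\;} \tag{4}
$$

where

$$
z_j=(Kp_j+2r)^{k/2},\qquad r=10^{-K'}+2\left[K+(N-1)K'\right]e^{-\gamma t_w/2}.
$$

For any cluster with distinct frequencies, the parameters can be chosen so that $z_j\le10^{-k/2}$. For a fixed cluster and a fixed tolerance on $\epsilon-\epsilon_0$, reaching crosstalk $\Gamma$ takes a time

$$
T=O\!\left(\log\frac1\Gamma\,\Big[\log\log\frac1\Gamma\Big]^3\right). \tag{5}
$$

Equation (4) depends on the test pulse only through $p_0$ and $p_j$. Imperfect spectral nulls therefore slow the convergence without stopping it, provided $Kp_j+2r<1$.

As an example, take two centers with $\Delta=10\gamma$, which is 133 MHz for a 12 ns lifetime. The pulse constructed in Methods has $L=1$, $V\le2\gamma$ and $\gamma\tau=1+\pi/10$. Choose $\theta=1$, $K=220$, $K'=5$, $\gamma t_w=36$ and $k=12$. Then $Kp_0\ge9.85$, $Kp_1\le0.0296$ and $r\le1.7\times10^{-5}$, so

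$$
\Gamma\le1.4\times10^{-9},\qquad \epsilon-\epsilon_0\le8.4\times10^{-4}.
$$

The sieve lasts about $10^5/\gamma$, or 1.2 ms. Direct readout with $\epsilon=10^{-3}$ and $\eta=0.1$ is much faster, but it needs about 59 emitted photons, and Eq. (1) then forces $\Gamma\ge6.4\times10^{-2}$.

This result changes how registers scale. Frequencies drawn from a continuous distribution are distinct with probability one. Within the model, the yield is therefore unity for every $N$ and every crosstalk tolerance, and crowding costs only time. If $\sum_j\pi/|\Delta_j|\le1/\gamma$, one can take $L=1$ and $\tau\le2/\gamma$. A single neighbor inside the linewidth lengthens the test by a factor of order $(\gamma/\Delta)^4$.

We next remove the ancilla and the assumption of independent emitters. Let each emitter consist of a qubit with Pauli operator $Z_j$ and an optical two-level system with lowering operator $\sigma_j$, governed by

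$$
H=\sum_{jl}h_{jl}\sigma_j^\dagger\sigma_l+\frac12\sum_j\left(\mu_j\Omega(t)\sigma_j^\dagger+\mathrm{h.c.}\right)+\frac{D(t)}2\sum_jZ_j\sigma_j^\dagger\sigma_j. \tag{6}
$$

Here $h_{jj}=\Delta_j$, the off-diagonal entries of $h$ are optical dipole couplings, and $D(t)$ is a global, switchable splitting of the spin-conserving lines. The dissipator is $\sum_{jl}R_{jl}(\sigma_l\rho\sigma_j^\dagger-\frac12\{\sigma_j^\dagger\sigma_l,\rho\})$ with $R$ positive definite. Decay may thus be collective, but it is spin independent. The detector counts photons in a decay channel $\sum_j\ell_j\sigma_j$ with $\ell_0\ne0$.

This model idealizes Kramers ions whose decay is dominated by a linearly polarized cavity mode. Their coupling to that mode is proportional to a unitary matrix in spin space [13], and a suitably oriented magnetic pulse supplies $D(t)$.

A constant $D$ does not suffice for independent emitters. In linear response, the cancellation of Refs. [4,5] still leaves

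$$
-\ln(1-\Gamma)\ge\frac{\ln[1/(4\epsilon)]}{2\eta\left(\zeta+\sqrt{\zeta^2+1}\right)^4}. \tag{7}
$$

We therefore separate the light from the splitting in time. With $D=0$, a shaped pulse gives the target an excited amplitude $\theta$ and leaves none on the spectators, to first order. A dark gate $D(t)\ge0$ of duration $t_g$ and area $\phi\in(0,\pi]$ imprints the target's spin on this amplitude. A second pulse, again with $D=0$, cancels the amplitude for $Z_0=-1$, and photons are then counted. We repeat this cycle $M$ times and report $Z_0=+1$ if any click occurs. The sequence adapts two-pulse optical state discrimination [14] and catch-disperse-release readout [15] to the protection of spectators.

Put $G=-ih-R/2$, and assume that $\mu,G\mu,\dots,G^{N-1}\mu$ span $\mathbb C^N$. If all $\mu_j\neq0$, this holds for almost every choice of frequencies, whatever the couplings. Measure time in units where the smallest eigenvalue of $R$ is one.

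There are then constants $C$ and $C'$, depending only on the cluster and detector, with the following property. For $a\ge1$, $t_g\le1/C$, $\theta\le\phi/C$ and $M=\lceil Ca/(\theta\phi)^2\rceil$,

$$
\boxed{\;\epsilon\le e^{-a}+C'a\left(t_g^2+\frac{\theta^2}{\phi^2}\right),\qquad \Gamma\le C'a\,\frac{t_g^2+\theta^2}{\phi}.\;} \tag{8}
$$

The second bound covers every coherence between spectator configurations, including those of entangled states. Taking $\phi=\pi$ and $t_g=\theta$ brings both errors below $\Gamma$ in a time $O(\Gamma^{-1}\log^3\Gamma^{-1})$. If $D$ is limited to $D_{\max}$, taking $\phi=D_{\max}t_g$ and $\theta=t_g^{3/2}$ does so in a time that is still polynomial in $1/\Gamma$.

These results have not been tested experimentally, and the example above is not a prediction for present hardware. Real NV centers have optical lines out of $m_s=\pm1$, occasional spin-flipping decays and imperfect microwave pulses. Real cavity-coupled ions have spin-dependent emission outside the cavity, residual splittings, spectral diffusion and light-induced spin noise [3]. Such effects lie outside our models and would restore floors of their own, which we have not calculated.

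In summary, the inverse-square crosstalk law is unavoidable for direct fluorescence readout, but it is not a limit of frequency addressing itself. With a nuclear memory and a spin triplet, crosstalk can fall almost exponentially in time at any nonzero detuning. With a switchable splitting, it can be made arbitrarily small without any memory. Extending the sieve to the full NV excited-state manifold is the natural next step toward dense error-corrected registers and multiplexed repeater nodes.

## Methods

### Floors for direct readout

Let $n=|e\rangle\langle e|$. Let $\rho(t)$ be the state of a bright target and $p=\operatorname{tr}n\rho$, so that $\bar n=\gamma\int p\,dt$. Any emission destroys a spectator's bright–dark coherence. That coherence therefore follows the no-emission vector $c$, with

$$
i\dot c=(H_\Omega+\Delta n-i\gamma n/2)c,\qquad c(0)=|0\rangle,
$$

where $H_\Omega$ is the common drive. Let $\Pi$ project onto $c$, and put $u=\operatorname{tr}n\Pi$. Then $|\Lambda|^2\le\|c\|^2=e^{-I_u}$, where $I_u=\gamma\int u\,dt$.

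Define $F=1-\operatorname{tr}\Pi\rho$. The drive cancels from $\dot F$. Using the two-dimensional identity $\{n,\Pi\}=n+\Pi+(u-1)\mathbb 1$, we find

$$
\dot F=-\gamma(1-u)F+\gamma pu+i\Delta\operatorname{tr}([n,\Pi]\rho)\le-\gamma F+2\gamma u+2|\Delta|\sqrt{uF}.
$$

The inequality holds because, in the eigenbasis of $\Pi$, the off-diagonal elements of $n$ and $\rho$ have moduli at most $\sqrt u$ and $\sqrt F$.

Put $I_F=\gamma\int F\,dt$. Integrating from $F(0)=0$ and applying the Cauchy–Schwarz inequality gives $I_F\le2I_u+2\zeta\sqrt{I_uI_F}$. Hence $\sqrt{I_F}\le(\zeta+\sqrt{\zeta^2+2})\sqrt{I_u}$.

Splitting $n\sqrt\rho=n\Pi\sqrt\rho+n(1-\Pi)\sqrt\rho$ in the Hilbert–Schmidt norm gives $\sqrt p\le\sqrt u+\sqrt F$. Therefore $\sqrt{\bar n}\le\sqrt{I_u}+\sqrt{I_F}$, which proves Eq. (1). Weak resonant continuous driving has $I_u=\bar n/(1+4\zeta^2)$, so the bound is asymptotically tight.

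By Jensen's inequality, a bright target gives no click with probability at least $(1-\eta)^{\bar n}$. It then cannot be told from a dark target, so $2\epsilon\ge(1-\eta)^{\bar n}$.

For Eq. (7), linear response makes the scattered field a coherent state. The squared distance between the fields for the two spin states is

$$
E(\Delta)=\int\frac{d\omega}{2\pi}\,\frac{\gamma D^2|\tilde\Omega(\omega)|^2}{4\,b(\omega-\Delta-D/2)\,b(\omega-\Delta+D/2)},\qquad b(x)=x^2+\frac{\gamma^2}4,
$$

and $|\Lambda|=e^{-E(\Delta)/2}$. Since $\max_xb(x-\Delta)/b(x)=(\zeta+\sqrt{\zeta^2+1})^2$, we have $E(\Delta)\ge E(0)(\zeta+\sqrt{\zeta^2+1})^{-4}$. Discriminating two equally likely pure states requires $4\epsilon(1-\epsilon)$ to be at least their squared overlap [16]. For the collected target light that squared overlap is $e^{-\eta E(0)}$, and Eq. (7) follows.

### Selective pulse

Choose delays $0<\tau_j\le\pi/|\Delta_j|$. Let $f$ be a box of height $\gamma$ and length $1/\gamma$, convolved with one filter per spectator:

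$$
\nu_j(t)=\frac{\delta(t)-e^{-i\Delta_j\tau_j}\delta(t-\tau_j)}{1-e^{-i\Delta_j\tau_j}}.
$$

Each filter has unit integral and a null at $\Delta_j$. Thus Eq. (2) holds, with

$$
\tau=\frac1\gamma+\sum_j\tau_j,\qquad L\le\prod_j\frac1{|\sin(\Delta_j\tau_j/2)|},
$$

and with $V$ at most $2\gamma$ times the same product. The example uses $\tau_1=\pi/|\Delta|$.

For one center, let $x=\langle\sigma\rangle$ with $\sigma=|0\rangle\langle e|$. The Bloch equations are

$$
\dot x=-(\gamma/2+i\Delta)x-\tfrac i2\Omega(1-2p),\qquad \dot p=-\gamma p-\operatorname{Im}(\Omega^*x).
$$

The determinant $q=p(1-p)-|x|^2$ then obeys $\dot q=-\gamma q+\gamma p^2$. Starting from $|0\rangle$, we obtain the exact relations

$$
e^{\gamma t/2}x(t)=-\frac{i\theta}2\int_0^te^{-i\Delta(t-t')}f(t')\,[1-2p(t')]\,dt', \tag{9}
$$

$$
p(1-p)=|x|^2+\gamma\int_0^te^{-\gamma(t-t')}p(t')^2\,dt'. \tag{10}
$$

For the target, $|x|\le\sqrt p$ and the equation for $\dot p$ give $\sqrt{p(t)}\le\frac\theta2\int_0^t|f|$. Substituting in Eq. (9) yields

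$$
e^{\gamma\tau/2}|x(\tau)|\ge\frac\theta2-\frac{\theta^3L^3}{12}\ge\frac{5\theta}{12},
$$

since $L\ge1$ and $\theta L^2\le1$. With $p\ge|x|^2$, this proves the first bound in Eq. (3).

For a spectator, the $p$-independent part of Eq. (9) is at most $X=X_j$ in modulus, by direct estimation or integration by parts. Put $P=3X^2/2$. As long as $e^{\gamma t}p\le P$, Eqs. (9) and (10) and $\theta L\le1$ imply

$$
e^{\gamma t}p(1-p)\le(X+P)^2+P^2.
$$

A first time with $e^{\gamma t}p=P$ would require $P(1-P)\le(X+P)^2+P^2$. This is equivalent to $3/2\le(1+3X/2)^2+9X^2/2$, which fails for $X\le1/10$. Hence $e^{\gamma t}p<P$ throughout the pulse.

At $t=\tau$ the $p$-independent part vanishes by Eq. (2). Therefore $e^{\gamma\tau}p\le2P^2/(1-P)\le5X^4$.

### Analysis of the sieve

*Decoupling.* The optical Hamiltonian and jump operator act only on $\{|0\rangle,|e\rangle\}$, where $S_z=0$. They commute with both $AS_zI_z$ and the swap $|+\rangle\leftrightarrow|-\rangle$, and that swap reverses $S_z$. We insert it at the midpoint and end of every interval between the other microwave pulses. The hyperfine evolution then cancels exactly, whatever the emission times. The same echo is used during the final readout. Electrons and nuclei thus interact only in the conditional gate.

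*Infinite waits.* First let $t_w\to\infty$. A cycle into $|d\rangle$ then moves a fraction $p$ of the $|0\rangle$ population to $|d\rangle$, where $p$ is the excitation probability at the end of its pulse. Ground-state coherences do not affect these populations. Indeed, the probability of ending in $|0\rangle$ is a positive observable that vanishes on $|\pm\rangle$, and the third level is conserved.

The dissipator has induced trace norm at most $2\gamma$, so a resonant $\pi$-pulse of length $0.1/\gamma$ has $p\ge0.9$. Sweep pulses at other frequencies can only deplete $|0\rangle$ further. A sweep therefore leaves at most $\xi=10^{-K'}$ of a spectator's population in $|0\rangle$.

After one round from any initial state, a spectator thus has population at most $\xi$ in $|+\rangle$. The next test adds at most $Kp_j$, and the next sweep misses at most $\xi$. After two rounds, its population outside $|-\rangle$ is at most $Kp_j+2\xi$. The target returns to $|0\rangle$ in each round with probability at least $1-e^{-Kp_0}$, and its state remains diagonal.

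*Finite waits.* After a wait $t_w$, the excited population is at most $e^{-\gamma t_w}$ and the optical coherence at most $e^{-\gamma t_w/2}$. Each cycle therefore differs from its infinite-wait version by at most $2e^{-\gamma t_w/2}$ in trace distance, for any input. Two actual rounds consequently leave population at most $Kp_j+2r$ outside $|-\rangle$.

For any $t_w$, a center that starts a cycle in $|-\rangle$ ends it there. Other centers end a cycle in $|-\rangle$ only through a quantum jump, so no coherence with this level is created. We can therefore apply the two-round bound repeatedly to the part of the state outside $|-\rangle$. After $k$ rounds, spectator $j$ is within trace distance $z_j$ of $|-\rangle$. The target is within $k(e^{-Kp_0}+r)$ of $|0\rangle$.

*Conditional gate.* Apply two $\pi/2$-pulses on $\{|0\rangle,|+\rangle\}$, separated by unrefocused hyperfine evolution for a time $\pi/|A|$. With suitable phases, they return $|0\rangle$ to itself for one nuclear state and send it to $|+\rangle$ for the other.

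Let $U_\uparrow$ and $U_\downarrow$ be the corresponding electron unitaries. A spectator with electron state $\rho_j$ has $\Lambda=\operatorname{tr}(U_\downarrow^\dagger U_\uparrow\rho_j)$. The level $|-\rangle$ is an eigenstate of both unitaries, with known phases. Removing that phase gives $|1-\Lambda|\le2z_j$. Adding the trace distances above to $\epsilon_0$ completes the proof of Eq. (4).

*Duration.* Given a tolerance $\epsilon_1<1$, set

$$
a=\ln\frac{4k}{\epsilon_1},\qquad \theta=\frac1{5L^2\sqrt a},\qquad K=\left\lceil\frac{6ae^{\gamma\tau}}{\theta^2}\right\rceil.
$$

The hypotheses of Eq. (3) hold, and they give $Kp_0\ge a$ and $Kp_j\le35a\theta^2L^4/16<0.09$. For a fixed cluster, $K'=O(a)$ and $\gamma t_w=O(a)$ make $r\le\min(\epsilon_1/4k,\,1/200)$.

Then $z_j\le10^{-k/2}$, and $\epsilon-\epsilon_0\le\epsilon_1$ once $N10^{-k/2}\le\epsilon_1/2$. Each round lasts $O(a^3)$. Taking $k=O(\log\Gamma^{-1})$ proves Eq. (5).

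### Analysis of the gated readout

*Spanning condition.* The determinant $\det[\mu,G\mu,\dots,G^{N-1}\mu]$ is a polynomial in the frequencies. Its highest-degree part is $\prod_j\mu_j$ times a Vandermonde determinant. It is therefore nonzero outside a set of measure zero.

*Weak driving.* The $Z_j$ are conserved. Fix their values $s_j=\pm1$, put $\mathsf S=\operatorname{diag}(s_j)$, and start a cycle with all emitters unexcited. Define $c\in\mathbb C^N$ by

$$
\dot c=(G-iD\mathsf S/2)c-i\Omega\mu/2,\qquad c(0)=0.
$$

Expand the master equation in a Dyson series in the drive. Undriven evolution contracts the trace norm and conserves the difference between ket and bra excitation numbers. Odd orders therefore do not contribute to $\langle\sigma_j^\dagger\sigma_l\rangle$. At second order, the one-excitation block is $cc^\dagger$. For $\int|\Omega|\,dt=O(\theta)$, it follows that

$$
\langle\sigma_j^\dagger\sigma_l\rangle=c_j^*c_l+O(\theta^4), \tag{11}
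$$

uniformly in $D$. Here and below, implied constants depend only on the cluster and detector.

*Pulses.* The spanning condition makes $W=\int_0^1e^{Gt}\mu\mu^\dagger e^{G^\dagger t}dt$ invertible. For any vector $v$, the unit-length pulse

$$
\Omega_v(t)=2i\mu^\dagger e^{G^\dagger(1-t)}W^{-1}v
$$

adds $v$ to the freely evolved amplitude. The first pulse has $v=\theta e_0$, where $e_0$ is the target's basis vector. Let $c^-$ denote the solution with all $s_j=-1$. The second pulse has $v=-e^Gc^-$, with $c^-$ evaluated at the end of the gate. Photons are then counted for unit time.

*Gate.* Let $\Phi(t)$ be the accumulated gate area. Since $G+G^\dagger\le0$, dropping $G$ changes any propagator within the gate by at most $\|G\|t_g$. Hence $c=\theta e^{-is_0\Phi/2}e_0+O(\theta t_g)$. By Eq. (11), throughout the gate,

$$
p_j=O(\theta^2t_g^2+\theta^4)\qquad(j\ge1). \tag{12}
$$

The difference $y=c-c^-$ obeys the same homogeneous equation with source $-iD(\mathsf S+1)c^-/2$. The integrated norm of this source is at most $\theta\phi$. Making the same approximation in the propagator and in $c^-$ gives, at the end of the gate,

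$$
y=-i(1+s_0)\,\theta\sin(\phi/2)\,e_0+O(\theta\phi t_g).
$$

*Detection.* The mean count is $\int_1^2|\ell^Te^{Gt}y|^2dt+O(\theta^4)$. The analytic function $\ell^Te^{Gt}e_0$ equals $\ell_0\ne0$ at $t=0$, so it does not vanish identically on $[1,2]$. At most $N$ photons are emitted in the dark, so the click probability lies between the mean count divided by $N$ and the mean count.

For sufficiently small $t_g$ and $\theta/\phi$, the click probabilities for $s_0=\pm1$ therefore satisfy

$$
q_+\ge\kappa\theta^2\phi^2,\qquad q_-=O(\theta^2\phi^2t_g^2+\theta^4), \tag{13}
$$

with a constant $\kappa>0$, for every spectator configuration.

*Repetition.* In the dark, the mean excitation number decays at a rate of at least one. After each counting window we wait a time $\ln(N/\theta^4)$. Conditioned on any earlier record, the next cycle then starts unexcited with probability at least $1-\theta^4$.

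A purification of this state lies within $2\theta^2$ of an unexcited one. The square root of any later probability thus changes by at most $2\theta^2$. Equations (12) and (13) consequently hold in every cycle, conditionally on the past, with adjusted constants. The two assignment errors are at most $e^{-Mq_+}$ and $Mq_-$, which gives the first bound in Eq. (8).

*Crosstalk.* Take configurations $s$ and $s'$ with $s_0=s_0'$. Let $Y$ be the optical operator multiplying $|s\rangle\langle s'|$ in the density matrix, normalized so that $\Lambda=\operatorname{tr}Y$ starts at one. Every spin-independent term preserves this trace, so

$$
\dot\Lambda=-\frac{iD(t)}2\sum_{j\ge1}(s_j-s_j')\operatorname{tr}(\sigma_j^\dagger\sigma_jY).
$$

Positivity of the full density matrix gives $|\operatorname{tr}(\sigma_j^\dagger\sigma_jY)|\le(p_j^sp_j^{s'})^{1/2}$, where the superscript labels the configuration. Therefore

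$$
|1-\Lambda|\le\int D(t)\sum_{j\ge1}\sqrt{p_j^sp_j^{s'}}\,dt=O\!\left(M\phi\,[\theta^2t_g^2+\theta^4]\right).
$$

Substituting $M$ proves the second bound in Eq. (8).

### Data availability

No experimental or simulated data were produced. Numerical values not attributed to earlier work are evaluations of the formulas above.
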